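\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\def\ab{{\bf a}}
\def\eb{{\bf e}}
\def\pb{{\bf p}}
\def\tb{{\bf t}}
\def\xb{{\bf x}}
\def\Bc{{\mathcal B}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\ini{{\rm in}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

\title[Minkowski sums of unit simplices via edge colorings]{Toric ideals of Minkowski sums of unit simplices via edge colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higashitani and Ohsugi showed that a Minkowski sum of unit simplices has the integer decomposition property,
and that its toric ideal admits both a squarefree initial ideal and a set of quadratic generators.
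In this paper, we give a short and self-contained proof of their theorem.
All three assertions are deduced from one elementary lemma on permuting the entries within the columns of a matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Terminologies}

Write $[n]=\{1,\dots,n\}$, and let $\eb_1,\dots,\eb_n$ be the standard basis of $\RR^n$.
Let $P\subset\RR^n$ be a polytope, of any dimension, with vertices in $\ZZ^n$.
It is called {\em IDP} (it has the {\em integer decomposition property}) if, for all $k\ge1$,
every lattice point of $kP$ is a sum of $k$ lattice points of $P$.

Fix a field $K$ and put $K[\xb]=K[x_\ab:\ab\in P\cap\ZZ^n]$.
The {\em toric ideal} $I_P$ is the kernel of the map
$K[\xb]\to K[t_1^{\pm1},\dots,t_n^{\pm1},s]$ given by $x_\ab\mapsto \tb^\ab s$.
Grouping the monomials of $K[\xb]$ by their images, we obtain finite sets called {\em fibers}.
A polynomial lies in $I_P$ exactly when its coefficients add up to zero on every fiber.
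This gives the only two facts on toric ideals that we need (see also \cite{Sturmfels}):
\begin{itemize}
\item $I_P$ is spanned by the binomials $u-v$ with $u$ and $v$ in the same fiber.
\item For a monomial order $\prec$, a monomial is {\em standard}, i.e., lies outside the initial ideal $\ini_\prec(I_P)$,
if and only if it is the least element of its fiber.
\end{itemize}

\subsection{Two conjectures on smooth polytopes}

The polytope $P$ is {\em smooth} if, at every vertex, the primitive vectors along the edges
are a basis of the lattice of integer vectors parallel to $P$.
The theorem treated here was motivated by the following conjectures.

\begin{Conjecture}[Oda]\label{Oda}
If $P$ is smooth, then $P$ is IDP.
\end{Conjecture}

\begin{Conjecture}[B{\o}gvad]\label{Bogvad}
If $P$ is smooth, then quadratic binomials generate $I_P$.
\end{Conjecture}

\subsection{Generalized permutohedra}

The {\em unit simplex} $\Delta_I$ of a nonempty set $I\subset[n]$ is the simplex with vertices $\eb_i$, $i\in I$.
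The Minkowski sums
$$
P_n^Y(\{y_I\})=\sum_{\emptyset\ne I\subset[n]}y_I\Delta_I \qquad (y_I\ge0)
$$
belong to the generalized permutohedra of Postnikov \cite[Section 6]{Postnikov}.

\subsection{Results}

Our purpose is to give a simple proof of the following theorem.

\begin{Theorem}[Higashitani--Ohsugi \cite{HO}]\label{main}
Let $P=P_n^Y(\{y_I\})$, where all the $y_I$ are nonnegative integers. Then
\begin{itemize}
\item[(a)] $P$ is IDP{\rm ;}
\item[(b)] $I_P$ has a squarefree initial ideal{\rm ;}
\item[(c)] quadratic binomials generate $I_P$.
\end{itemize}
\end{Theorem}

\begin{Corollary}[\cite{HO}]\label{nesto}
Every nestohedron satisfies Conjectures~\ref{Oda} and \ref{Bogvad}.
\end{Corollary}

The proof in \cite{HO} combines Shibuta's theory of contraction ideals \cite{Shibuta},
a theorem of Tsuchiya on Cayley sums, Postnikov's description of $P\cap\ZZ^n$,
the unimodularity of edge polytopes of bipartite graphs,
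and Gr\"obner bases for these polytopes and for Segre products.
We use none of these. We write monomials as matrices and apply Lemma~\ref{key} once for each of (a), (b) and (c).
No auxiliary ring, triangulation or induction on the degree is needed,
and both the monomial order and its standard monomials are explicit.
Lemma~\ref{key} is a classical form of K\"onig's edge coloring theorem, and we prove it in full.
The contribution of this paper is the deduction of Theorem~\ref{main} from it.

\subsection{Organization}

Section~\ref{background} explains Corollary~\ref{nesto} and discusses related work; it is not used afterwards.
Section~\ref{shuffles} contains the lemma on matrices.
Theorem~\ref{main} is proved in Section~\ref{proofsection}.

\section{Nestohedra and transversal polymatroids}\label{background}

A {\em building set} is a family $\Bc$ of nonempty subsets of $[n]$ that contains all singletons
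and the union of any two intersecting members.
Its {\em nestohedron} is $\sum_{I\in\Bc}\Delta_I$.
Nestohedra are smooth \cite[Section 7]{Postnikov}, and the permutohedron, the associahedron and the cyclohedron are among them.
Corollary~\ref{nesto} follows from Theorem~\ref{main} by taking $y_I=1$ for $I\in\Bc$ and $y_I=0$ otherwise.

The lattice points of a sum of unit simplices are the bases of a {\em transversal polymatroid}.
Each part of Theorem~\ref{main} can therefore also be obtained from the literature on polymatroids.
\begin{itemize}
\item
Part (a) holds for the base polytope of any discrete polymatroid; see Herzog and Hibi \cite{HH}.
\item
Backman and Liu \cite{BL} constructed a regular unimodular triangulation of every integral generalized permutohedron, which gives (a) and (b).
They cut the polytope into translates of matroid polytopes, and triangulate these by deletion and contraction, using generic height functions.
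\item
Conca \cite[Section 3]{Conca} proved that the base ring of a transversal polymatroid is Koszul, which gives (c).
He also found its defining equations, starting from the universal Gr\"obner basis of the $2$-minors of a generic matrix.
Generation by symmetric exchange binomials was proved by Laso\'n and Micha{\l}ek \cite{LM} for strongly base orderable matroids,
and by Nicklasson \cite{Nicklasson} for a class containing the transversal polymatroids.
\end{itemize}

Several ideas below have appeared before.
Lattice points are represented by words in \cite{Conca} and \cite{HO}, and our quadrics are the exchanges of one letter used in \cite{HO}.
Rearranging both monomials of a binomial at once, by means of a bipartite graph, is the inductive step in \cite{LM},
where the idea is traced to a proof of a theorem of Davies and McDiarmid \cite{DM}.
Finally, our monomial order first minimizes a weight and then sorts.
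It is an explicit counterpart of the two-stage construction in \cite{HO, Shibuta}, and sorting goes back to \cite[Chapter 14]{Sturmfels}.
In geometric terms, the two stages correspond to a fine mixed subdivision \cite[Section 14]{Postnikov}
and to staircase triangulations of its cells.

\section{Shuffles of matrices}\label{shuffles}

We begin with K\"onig's theorem and its usual proof.

\begin{Proposition}[\cite{Konig}]\label{coloring}
If all degrees in a finite bipartite multigraph are at most $k$,
then its edges can be colored with $1,\dots,k$ so that no color is repeated at any vertex.
\end{Proposition}

\begin{proof}
Color the edges one at a time. Let the next edge join $p$ and $q$,
and choose a color $\alpha$ missing at $p$ and a color $\beta$ missing at $q$.
If $\alpha$ occurs at $q$, interchange $\alpha$ and $\beta$ on the maximal path from $q$ with colors $\alpha,\beta,\alpha,\dots$.
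This path enters the side of $p$ only along edges of color $\alpha$, so it avoids $p$.
Now $\alpha$ is missing at both $p$ and $q$, and we give it to the new edge.
\end{proof}

All sequences and matrices below have entries in $[n]$.
The {\em content} of a sequence or matrix $U$ is the vector $c(U)\in\ZZ^n$ whose $j$-th coordinate is the number of entries equal to $j$.
A {\em shuffle} of a matrix is obtained by permuting the entries within each column, independently of the other columns.

\begin{Lemma}\label{key}
Any two $k\times m$ matrices $U$ and $V$ of the same content have shuffles $U'$ and $V'$
such that, for every $r$, the $r$-th rows of $U'$ and $V'$ have the same content.
\end{Lemma}

\begin{proof}
Pair the cells of $U$ bijectively with the cells of $V$ so that paired cells have equal entries.
Regard each pair as an edge joining a column of $U$ to a column of $V$.
In this bipartite multigraph every degree is $k$.
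Color the edges by Proposition~\ref{coloring}, and give each cell the color of its edge.
Every column then has exactly one cell of each color $r$; move that cell to row $r$.
Paired cells now lie in rows with the same index.
\end{proof}

The same argument is familiar from the Slepian--Duguid theorem on three-stage switching networks; see \cite{Benes}.

\section{Proof of Theorem \ref{main}}\label{proofsection}

Listing each set $I$ exactly $y_I$ times, we write
$$
P=\Delta_{S_1}+\cdots+\Delta_{S_m}.
$$
We may assume $m\ge1$, since otherwise $P$ is a point.
A {\em word} is an element of $S_1\times\cdots\times S_m$. Its content is a lattice point of $P$.
If $U$ is a matrix whose rows $U_1,\dots,U_k$ are words, we put
$$
x_U=x_{c(U_1)}\cdots x_{c(U_k)}.
$$
Then $x_U$ and $x_V$ lie in the same fiber if and only if $c(U)=c(V)$.
If $U'$ is a shuffle of $U$, then its rows are again words, and $x_{U'}$ lies in the fiber of $x_U$.

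\begin{proof}[Proof of Theorem~\ref{main}]
(a) We first show that every $\ab\in P\cap\ZZ^n$ is the content of a word.
Write $\ab=\pb_1+\cdots+\pb_m$ with $\pb_i\in\Delta_{S_i}$.
These conditions on $(\pb_1,\dots,\pb_m)$ define a nonempty rational polytope,
so we may assume that all $N\pb_i$ are integral for some integer $N\ge1$.
Let $U$ be an $N\times m$ matrix whose $i$-th column has content $N\pb_i$; its rows are words.
Let $V$ be an $N\times m$ matrix with identical rows of content $\ab$.
Both matrices have content $N\ab$, and the only shuffle of $V$ is $V$.
By Lemma~\ref{key}, the rows of some shuffle of $U$ are words of content $\ab$.

Now apply this to $kP$, which is the sum of unit simplices given by the list $S_1,\dots,S_m$ repeated $k$ times.
Every lattice point of $kP$ is thus the content of a concatenation of $k$ words, and so is a sum of $k$ lattice points of $P$.

\medskip

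(b) Read a word $w=(w_1,\dots,w_m)$ as a number in base $n+1$, and call this number $\sum_{i=1}^m w_i(n+1)^{m-i}$ its {\em weight}.
Distinct words have distinct weights, and a shuffle does not change the total weight of the rows of a matrix.
Call a word {\em minimal} if it is the lightest word of its content.
By the proof of (a), each $\ab\in P\cap\ZZ^n$ is the content of exactly one minimal word.
Give $x_\ab$ the weight of this word, and extend the weight additively to monomials.
Let $\prec$ be the weighted reverse lexicographic order:
$u\prec v$ if $u$ is lighter than $v$, or if their weights agree and
the lightest variable whose exponents in $u$ and $v$ differ has the larger exponent in $u$.

Write a monomial $u$ as $x_U$, where the rows of $U$ are minimal words listed by weakly increasing weight.
We claim that $u$ is standard if and only if
\begin{itemize}
\item[(i)] every word formed by choosing one entry from each column of $U$ is minimal; and
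\item[(ii)] every column of $U$ is weakly increasing.
\end{itemize}
Neither condition depends on how often a row is repeated.
Hence the claim shows that, if $u\in\ini_\prec(I_P)$, then the product of the distinct variables of $u$ also lies in $\ini_\prec(I_P)$, which proves (b).

Suppose that (i) fails. Then some shuffle $U'$ of $U$ has a row that is not minimal, so $x_{U'}$ is lighter than $u$.
Suppose that (i) holds and (ii) fails. Then in some column the entry in a row $r$ exceeds the entry in row $r+1$.
Swap these two entries to obtain $U'$. By (i) the rows of $U'$ are minimal, so $x_{U'}$ has the same weight as $u$.
The new row $r$ is lighter than both of the old rows $r$ and $r+1$, so $x_{U'}\prec u$.
Thus every standard monomial satisfies (i) and (ii).

Conversely, suppose that $U$ satisfies (i) and (ii).
Let $x_V$ be the standard monomial in the fiber of $u$, written in the same way; then $V$ also satisfies (i) and (ii).
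Take shuffles $U'$ and $V'$ as in Lemma~\ref{key}.
By (i), their $r$-th rows are minimal words of the same content, so $U'=V'$.
By (ii), sorting the columns of this matrix gives both $U$ and $V$.
Hence $u=x_V$ is standard.

\medskip

(c) Let $J\subset I_P$ be the ideal generated by the quadratic binomials in $I_P$.
Swapping two entries in a column of $U$ affects only two rows and preserves the sum of their contents,
so it does not change $x_U$ modulo $J$. Therefore no shuffle does.
By the proof of (a), any two monomials in the same fiber can be written as $x_U$ and $x_V$ with $c(U)=c(V)$.
With $U'$ and $V'$ as in Lemma~\ref{key}, we obtain
$$
x_U\equiv x_{U'}=x_{V'}\equiv x_V \pmod J.
$$
Thus $J=I_P$.
\end{proof}

\begin{Example}
The hexagon $\Delta_{\{1,2\}}+\Delta_{\{1,3\}}+\Delta_{\{2,3\}}$ has seven lattice points and eight words.
The only word that is not minimal is $213$, which has the same content as $132$. Consider
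$$
U=\begin{pmatrix}1&1&2\\2&3&3\end{pmatrix}
\quad\text{and its shuffle}\quad
U'=\begin{pmatrix}1&3&2\\2&1&3\end{pmatrix}.
$$
The matrix $U$ satisfies (ii) but not (i), so $x_U=x_{(2,1,0)}x_{(0,1,2)}$ is not standard.
The standard monomial in its fiber is $x_{U'}=x_{(1,1,1)}^2$.
\end{Example}

\end{document}
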